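# Electron-phonon interactions on a quantum Hall edge: sharp bounds on the exponents and the infrared limit in a piezoelectric crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat a single-branch quantum Hall edge coupled to arbitrary harmonic phonons, to all orders in the coupling. With $N$ one-dimensional phonon branches, the exponent of the electron propagator grows by a factor that is less than $2N+1$ at any stable coupling. The factor is also at most $1+\pi^{-1}\ln\kappa$, where $\kappa$ is the ratio of the clamped to the relaxed edge velocity. The first bound is optimal, and the second is optimal to within 0.06. We give a necessary and sufficient condition for the Fermi liquid to survive at integer filling. For an edge in a three-dimensional piezoelectric crystal we find the exact infrared behavior. The conjectured crossover to a Fermi liquid does not occur. Instead, the propagator acquires a power of a logarithm whose exponent is fixed by two dielectric constants.

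---

The bulk of a quantum Hall (QH) liquid is incompressible, so its low-energy charge dynamics takes place at the edges. At filling factor $\nu=1/m$, with $m$ odd, an edge carries one branch of density waves, all moving in the same direction. Wen [1] showed that this branch is a chiral Luttinger liquid with the electron propagator $(x-vt)^{-m}$. The exponent is set by the bulk state and is insensitive to short-range interactions on the edge.

The exponent can be measured by tunneling. The current from a normal metal at bias $U$ should be proportional to $U^m$, and the conductance between two edges to $T^{2m-2}$ [1,2]. Experiments deviate from these laws [3], and phonons have repeatedly been proposed as a cause.

Heinonen and Eggert [4] coupled the edge to one branch of one-dimensional (1D) phonons, as Loss and Martin [5] had done for a nonchiral wire. They found that the propagator splits into three factors, one of which moves upstream, so that even the $\nu=1$ edge is not a Fermi liquid. The exponent $m$ is multiplied by a factor $F>1$. This factor was written as an integral by Rosenow and Halperin [6] and in terms of the roots of a cubic by Idrisov [7]. Reference [6] suggested that it could become large enough to make the quasiparticle tunneling current linear in the bias, which at $\nu=1/3$ requires $F=3$.

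The phonons of a real sample are three-dimensional. Khlebnikov [8] pointed out that their deformation coupling is irrelevant by power counting, whereas their piezoelectric coupling is marginal. He obtained a negative first-order correction to the exponent. At higher orders he found plasmons of negative energy, and he conjectured that the edge becomes a normal Fermi liquid at the lowest energies, for every $\nu$.

In this letter we allow any harmonic phonon spectrum, any coupling to the edge density that leaves the system stable, and any density-density interaction. We obtain three results. First, for $N$ branches of 1D phonons,

$$
1\le F\le 1+\frac1\pi\ln\kappa ,\qquad F<2N+1 , \tag{1}
$$

where $\kappa=v/v_0$ is the ratio of the edge velocities with the lattice clamped and relaxed. We show that these bounds are sharp in the sense stated in the abstract. Second, we give a criterion, Eq. (19), that decides whether the $\nu=1$ edge is a Fermi liquid. Third, we solve the piezoelectric problem with the full crystal anisotropy and the Coulomb interaction included. The current from a normal metal is then

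$$
I(U)\simeq C\,U^{m}\,[\ln(1/U)]^{-mr},\qquad r=\epsilon_r/\epsilon_c\ge 1,\qquad U\to0, \tag{2}
$$

where $\epsilon_r$ and $\epsilon_c$ are the relaxed and clamped dielectric constants defined in Eq. (22). Here and below, $\simeq$ means that the ratio of the two sides tends to one, and $C$ is a positive constant that may change from line to line.

These results have experimental consequences. The velocities of the resonances in the AC conductance determine the tunneling exponent with no free parameter. One phonon branch can never produce $F=3$. No uniformly stable phonon system can lower the asymptotic exponent below $m$.

We set $\hbar=1$ and describe the edge density by bosons $a_q$ with $q>0$ [1]. The Hamiltonian is

$$
H=\sum_{q>0}\Big\{qv\,a_q^\dagger a_q+\sum_j\Omega_j\big(b_{qj}^\dagger b_{qj}+b_{-qj}^\dagger b_{-qj}\big)+\sum_j g_j\big[a_q^\dagger(b_{qj}+b_{-qj}^\dagger)+{\rm h.c.}\big]\Big\}. \tag{3}
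$$

The index $j$ labels the polarization and the transverse momentum of a phonon. The quantities $v$, $\Omega_j>0$ and $g_j$ are arbitrary functions of $q$, and $v$ includes the instantaneous interaction between electrons. Equation (3) assumes that the system is uniform along the edge and that the phonons alone are invariant under time reversal. The model of Ref. [4] has one value of $j$, with $v=v_F$, $\Omega=v_sq$ and $g=v_cq$.

At fixed $q$ we define $s_j=\Omega_j/q$, $\lambda_j=2g_j^2/(q\Omega_j)$, and

$$
V(y)=v-\sum_j\frac{\lambda_js_j^2}{s_j^2+y^2}. \tag{4}
$$

For $y>0$ this function increases from $v_0=v-\sum_j\lambda_j$ to $v$. Completing the square in the phonon variables shows that $H$ is positive definite precisely when $v_0>0$, which we assume. The point $v_0=0$ is the Wentzel-Bardeen instability [5].

A positive definite quadratic boson Hamiltonian can be diagonalized by a Bogoliubov transformation [9]. We may therefore write

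$$
a_q=\sum_{u_n>0}\sqrt{w_n}\,\alpha_n+\sum_{u_n<0}\sqrt{-w_n}\,\alpha_n^\dagger .
$$

The mode $n$ has energy $q|u_n|$, and its weight $w_n$ has the same sign as its velocity $u_n$. Thus $[a_q(t),a_q^\dagger]=\sum_nw_ne^{-iqu_nt}$.

Let $R$, $B_j$ and $\bar B_j$ be the transforms $iq\int_0^\infty dt\,e^{iqzt}[\,\cdot\,,a_q^\dagger]$ of $a_q(t)$, $b_{qj}(t)$ and $b_{-qj}^\dagger(t)$. The equations of motion give $(s_j-z)B_j=(s_j+z)\bar B_j=-g_jR/q$ and $(v-z)R+\sum_jg_j(B_j+\bar B_j)/q=1$. Hence

$$
R(z)=\sum_n\frac{w_n}{u_n-z}=\frac1{V(iz)-z}. \tag{5}
$$

The limits $z\to\infty$ and $z\to0$, and the real part at $z=iy$, yield

$$
\sum_nw_n=1,\qquad\sum_n|w_nu_n|=v,\qquad\sum_n\Big|\frac{w_n}{u_n}\Big|=\frac1{v_0}, \tag{6}
$$

$$
\sum_n\frac{|w_nu_n|}{u_n^2+y^2}=\frac{V(y)}{V(y)^2+y^2}. \tag{7}
$$

For an infinite crystal the sums over $j$ and $n$ become integrals, with the measure of the weights determined by Eq. (5).

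The electron field is $\psi\propto e^{i\sqrt m\,\phi}$, with $\phi=\sum_q(2\pi/Lq)^{1/2}e^{-aq/2}(a_qe^{iqx}+{\rm h.c.})$ and a short-distance cutoff $a$. The ground state is Gaussian, so the propagator at imaginary time $\tau\ge0$ is

$$
G(x,\tau)\propto\exp\Big\{-m\int_0^\infty\frac{dq}q\,e^{-aq}\sum_n|w_n|\Big[1-e^{-q|u_n|\tau+iqx\,{\rm sgn}\,u_n}\Big]\Big\}. \tag{8}
$$

For 1D acoustic phonons and short-range interactions, $u_n$ and $w_n$ do not depend on $q$. In real time we then have

$$
G(x,t)\propto\prod_n(x-u_nt)^{-m|w_n|}, \tag{9}
$$

and the total exponent is $mF$, with $F=\sum_n|w_n|$. In general $F=F_q$ depends on $q$, and the bounds below hold at each $q$.

We now prove Eq. (1). Integrating Eq. (7) over $y$ gives

$$
F=\frac2\pi\int_0^\infty\frac{V\,dy}{V^2+y^2}, \tag{10}
$$

which for one branch is the formula of Ref. [6]. The function $\arctan(y/V)$ runs from $0$ to $\pi/2$, and its derivative is $(V-yV')/(V^2+y^2)$. Subtracting the integral of this derivative from Eq. (10), we find

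$$
F-1=\frac2\pi\int_0^\infty\frac{yV'(y)\,dy}{V^2+y^2}. \tag{11}
$$

Since $V'\ge0$ and $2yV\le V^2+y^2$, the right side lies between $0$ and $\pi^{-1}\int dV/V=\pi^{-1}\ln\kappa$. This proves the first part of Eq. (1).

To see that this bound is nearly attained, take a continuum of branches with $v_0<s<v$ and

$$
d\lambda=\frac{2v}{\pi}\sqrt{\frac{s^2-v_0^2}{v^2-s^2}}\;\frac{ds}s,\qquad\text{so that}\qquad V(y)=v\sqrt{\frac{y^2+v_0^2}{y^2+v^2}}. \tag{12}
$$

For this function $(V+yV')/(V^2+y^2)=v[(y^2+v_0^2)(y^2+v^2)]^{-1/2}$. Adding Eqs. (10) and (11) therefore gives

$$
F=\frac12+\frac1\pi K\big(\sqrt{1-\kappa^{-2}}\big)>0.94+\frac1\pi\ln\kappa . \tag{13}
$$

Here $K(k)$ is the complete elliptic integral, and we used $K(k)>\ln(4/\sqrt{1-k^2})$ [10]. The continuum can be approximated by finitely many branches. The logarithmic bound is thus within 0.06 of the best possible one for every $\kappa$.

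For the second part of Eq. (1), let there be $N\ge1$ branches with $s_1<\dots<s_N$ and $\lambda_j>0$. Branches of equal velocity can be combined into one. We write $V(iz)=-zX(z)$, with the odd function

$$
X(z)=-\frac{v_0}z+\sum_j\frac{\lambda_jz}{s_j^2-z^2}. \tag{14}
$$

By Eq. (5), the velocities solve $X(u_n)=-1$ and the weights are $w_n=1/[u_nX'(u_n)]$. The function $X$ increases from $-\infty$ to $\infty$ on each of the intervals $(0,s_1),\dots,(s_{N-1},s_N)$, and from $-\infty$ to $0$ beyond $s_N$. There are therefore $N+1$ downstream and $N$ upstream modes, and their speeds alternate. Moreover,

$$
|zX'(z)|=\frac{v_0}{|z|}+\sum_j\frac{\lambda_j|z|(s_j^2+z^2)}{(s_j^2-z^2)^2}>|X(z)| ,
$$

an inequality familiar from the theory of reactance functions [11]. Hence $|w_n|<1$ for every mode, and $F=1+2\sum_{u_n<0}|w_n|<2N+1$. The exponent stays finite all the way to the instability.

The constant $2N+1$ cannot be lowered. Take $v_0=1$, $s_j=M^{4j-1}$ and $\lambda_j=M^{4j}$, and let $M\to\infty$. At $z=\xi M^{4j-2}$, both $X$ and $zX'$ tend to $\xi$. Each of the $N$ upstream weights then tends to $-1$.

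The weights also have a closed form. Because $V$ is even, Eq. (5) gives

$$
1+2zR(z)=\frac{V(iz)+z}{V(iz)-z}=\prod_k\frac{u_k+z}{u_k-z}.
$$

The residues of this identity, and its expansions at $z=\infty$ and $z=0$, give

$$
w_n=\prod_{k\ne n}\frac{u_k+u_n}{u_k-u_n},\qquad v=\sum_nu_n,\qquad\frac1{v_0}=\sum_n\frac1{u_n}. \tag{15}
$$

For $N=1$ this leads to the best bound at each $\kappa$. Call the speeds $v_\alpha>v_\gamma>v_\beta$, with $v_\gamma$ the upstream one. Set $t_1=(v_\alpha-v_\gamma)/(v_\alpha+v_\gamma)$ and $t_2=(v_\gamma-v_\beta)/(v_\gamma+v_\beta)$. By Eq. (15), the upstream weight has magnitude $w=t_1t_2$, and

$$
\kappa=1+\frac{8w(1+w)}{(1-t_1^2)(1-t_2^2)}\ge1+\frac{8w(1+w)}{(1-w)^2}=\Big(\frac{1+3w}{1-w}\Big)^2 .
$$

Since $F=1+2w$, we obtain

$$
F\le\frac{3\sqrt\kappa+1}{\sqrt\kappa+3}\qquad(N=1). \tag{16}
$$

Equality holds for $t_1=t_2$, which occurs at $s_1^4=v^3v_0$.

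We next ask when the Fermi liquid survives. According to Eq. (8), the equal-time propagator is its uncoupled value multiplied by

$$
Z(x)=\exp\Big[-m\int_0^\infty\frac{dq}q\,e^{-aq}(F_q-1)(1-\cos qx)\Big]. \tag{17}
$$

At $\nu=1$, the limit $Z(\infty)$ is the jump of the momentum distribution at the Fermi point. By the Riemann-Lebesgue lemma, it is positive if $\int dq\,e^{-aq}(F_q-1)/q$ converges, and zero otherwise.

Replacing $V$ in the denominator of Eq. (11) by $v$ or by $v_0$ makes the integral elementary. The result is

$$
\sum_j\frac{\lambda_js_j}{(s_j+v)^2}\le F_q-1\le\sum_j\frac{\lambda_js_j}{(s_j+v_0)^2}. \tag{18}
$$

The two bounds differ by at most a factor $\kappa^2$. Whenever $\kappa$ is bounded as a function of $q$, the $\nu=1$ edge is therefore a Fermi liquid if and only if

$$
\int_0^{1/a}\frac{dq}q\sum_j\frac{g_j^2}{(\Omega_j+qv)^2}<\infty . \tag{19}
$$

The integral diverges for 1D acoustic phonons. For a deformation potential in $d$ dimensions, $\lambda_j$ has a bounded density in the transverse momentum ${\bf k}_\perp$, cut off by the width of the edge, and $\Omega_j\ge C|{\bf k}|$. Equation (18) then gives

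$$
F_q-1\le q\sum_j\frac{\lambda_j}{\Omega_j}=
\begin{cases}O(q\ln q^{-1}),&d=2,\\ O(q),&d=3.\end{cases}
$$

For $d\ge2$ the Fermi liquid thus survives at every stable coupling. This turns the power counting of Ref. [8] into a nonperturbative statement.

We now place the edge in an infinite piezoelectric crystal. The crystal has mass density $\rho$, positive definite dielectric and elastic tensors $\epsilon_{ij}$ and $c_{ijkl}$, and piezoelectric tensor $e_{ijl}$. Define $\gamma_l=e_{ijl}k_ik_j$ and $\Gamma_{il}=c_{ijln}k_jk_n$. At imaginary frequency $\omega$, a charge density $\varrho$ produces a potential $\varphi$ and a displacement ${\bf d}$ that obey [12]

$$
({\bf k}\cdot\epsilon{\bf k})\,\varphi-4\pi\gamma\cdot{\bf d}=4\pi\varrho,\qquad(\rho\omega^2+\Gamma){\bf d}=-\gamma\varphi .
$$

With $E={\bf k}\cdot\epsilon{\bf k}/4\pi$, the interaction between two electrons is therefore

$$
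W({\bf k},\omega)=\frac{e^2}{E+\gamma\cdot(\rho\omega^2+\Gamma)^{-1}\gamma}
=\frac{e^2}E-\frac{e^2}{E^2}\,\gamma\cdot\Big(\rho\omega^2+\Gamma+\frac{\gamma\gamma^T}E\Big)^{-1}\gamma . \tag{20}
$$

The second form is the Coulomb repulsion plus the exchange of three acoustic branches. The model is thus of the type (3), with

$$
V(y)=v_b+\frac\nu{(2\pi)^3}\int d^2k_\perp\,|f({\bf k}_\perp)|^2\,W({\bf k},qy),\qquad{\bf k}=(q,{\bf k}_\perp). \tag{21}
$$

Here $v_b>0$ is the velocity due to the confining potential. The form factor $f$ of the edge is smooth, equals one at the origin, and decays rapidly beyond $1/a$.

The first form of Eq. (20) is positive, so $v_0\ge v_b$ and the edge is stable at every $q$. The model of Ref. [8] keeps the long-range piezoelectric attraction but gives the plasmon a constant bare velocity. Its $v_0$ turns negative at small $q$, which is the origin of the negative-energy states. Both forces are carried by the same electric field, and they must be kept together in the infrared.

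Averaging over unit vectors ${\bf n}$ perpendicular to the edge, we define

$$
\frac1{\epsilon_c}=\Big\langle\frac1{{\bf n}\cdot\epsilon{\bf n}}\Big\rangle,\qquad
\frac1{\epsilon_r}=\Big\langle\frac1{{\bf n}\cdot\epsilon{\bf n}+4\pi\gamma\cdot\Gamma^{-1}\gamma}\Big\rangle , \tag{22}
$$

where $\gamma$ and $\Gamma$ are evaluated at ${\bf k}={\bf n}$. The ratio $r=\epsilon_r/\epsilon_c$ exceeds one unless $\gamma$ vanishes for all such ${\bf n}$. We measure lengths in units of $a$ and velocities in units of a sound velocity, and we write $\ell=\ln(1/q)$ and $A_{c,r}=\nu e^2/(\pi\epsilon_{c,r})$.

The function $W$ is smooth for ${\bf k}\neq0$ and homogeneous of degree $-2$ in $({\bf k},\omega)$. For $\omega=0$ or $\infty$, the region $k_\perp<q$ contributes $O(1)$ to Eq. (21). Setting $q=0$ in the remaining region also costs $O(1)$. Hence, as $q\to0$,

$$
v_0=A_r\ell+O(1),\qquad v=A_c\ell+O(1). \tag{23}
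$$

To use Eq. (11) we also need $yV'$. Let $P({\bf k})=\partial_\omega W({\bf k},\omega)|_{\omega=1}$. The substitution ${\bf k}_\perp=qy\,{\bf p}$ gives

$$
yV'(y)=\frac\nu{(2\pi)^3}\int d^2p\,|f(qy\,{\bf p})|^2\,P(y^{-1},{\bf p}). \tag{24}
$$

The second form of Eq. (20) shows that $0\le P\le C(1+k^2)^{-2}$ and $|\nabla P|\le Ck^{-1}(1+k^2)^{-2}$. Replacing $P(y^{-1},{\bf p})$ by $P(0,{\bf p})$ therefore changes Eq. (24) by $O(1/y)$, and replacing $f$ by one changes it by $O(qy)$. Homogeneity gives $P(0,{\bf p})=-p^{-1}\partial_p(p^2W)$. The radial integral then reduces to the values of $p^2W$ at $p=0$ and $p=\infty$, which are the clamped and relaxed limits. We conclude that, uniformly in $q$ and $y$,

$$
0\le yV'\le\frac{Cy^2}{1+y^2},\qquad|yV'-(A_c-A_r)|\le C\Big(\frac1y+qy\Big). \tag{25}
$$

A deformation potential may be added, provided that $v_0$ stays bounded away from zero. Its amplitude is a quarter period out of phase with the piezoelectric one, so there is no cross term. It changes $v_0$ by $O(1)$ and $yV'$ by $O(\min\{1,y^2,qy\})$, which leaves Eqs. (23) and (25) intact.

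We now split the integral (11) at $y=\ell^3$. The upper part is $O(\ell^{-3})$. In the lower part, Eqs. (23) and (25) give $V=A_r\ell+O(\ln\ell)$, and replacing $yV'$ by $A_c-A_r$ costs $O(\ell^{-2}\ln\ell)$. The remaining integral is elementary, and we find

$$
F_q=1+\frac{r-1}\ell+O\Big(\frac{\ln\ell}{\ell^2}\Big). \tag{26}
$$

The error term is integrable with respect to $dq/q$, so it contributes only a constant to the exponent of Eq. (17) at large $x$. For the main term we use

$$
\int_0^{1/e}\frac{dq}{q\ell}\,(1-\cos qx)=\ln\ln x+o(1).
$$

This holds because the range $q<1/x$ contributes $O(1/\ln x)$, as does the cosine over the rest of the range, where $1/(q\ell)$ is monotonic. Consequently

$$
Z(x)\simeq C(\ln x)^{-m(r-1)} . \tag{27}
$$

For $r>1$, three-dimensional phonons do destroy the Fermi liquid at $\nu=1$, but only logarithmically. The exponent $r-1$ is exact. It does not depend on the confining potential, the edge profile or the magnetic field.

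As an example, take an edge along a cubic axis of GaAs, with ${\bf n}=(0,\cos\theta,\sin\theta)$. Then $\gamma=(e_{14}\sin2\theta,0,0)$ and $\gamma\cdot\Gamma^{-1}\gamma=e_{14}^2\sin^22\theta/c_{44}$. Equation (22) gives

$$
r=\sqrt{1+\frac{4\pi e_{14}^2}{\epsilon c_{44}}}\approx1.002 .
$$

The piezoelectric coupling vanishes for phonons that travel along this edge, the case considered in Ref. [4]. The effect comes from phonons that travel almost perpendicular to it.

We turn to transport. The density response is proportional to $R(\omega/q)$, so the continuity equation gives the AC conductance at real frequency $\omega$ as

$$
\sigma(q,\omega)=\frac{\nu e^2}h\sum_n\frac{w_n\,\omega}{\omega-qu_n}=\frac{\nu e^2}h\,\frac{\omega}{\omega-qV(i\omega/q)} ,
$$

where $\omega$ has a small positive imaginary part. Since $qv\to0$ as $q\to0$, the DC Hall conductance is $\nu e^2/h$ in all the cases considered. For 1D phonons there are $2N+1$ resonances, at $\omega=qu_n$. By Eq. (15), their positions fix all the weights and hence $F$. For the model of Ref. [4],

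$$
F=1+2\,\frac{(v_\alpha-v_\gamma)(v_\gamma-v_\beta)}{(v_\alpha+v_\gamma)(v_\gamma+v_\beta)} . \tag{28}
$$

This relation can be tested against tunneling. For two edges, each coupled to its own 1D phonons, the electron tunneling conductance is proportional to $T^{2mF-2}$ [1,7]. The quasiparticle tunneling current is proportional to $U^{2\nu F-1}$ [6]. A linear characteristic at $\nu=1/3$ requires $F=3$, which Eq. (1) excludes for one branch. With any number of branches it requires $\kappa\ge e^{2\pi}>500$, so the system must be extremely close to the instability. Even $F=2$ requires $\kappa\ge e^\pi>23$, and $\kappa\ge25$ for one branch.

Finally, we consider tunneling from a normal metal at zero temperature, to lowest order in the tunneling amplitude. The function $G(0,\tau)$ is the Laplace transform of the local density of states, and $I(U)$ is proportional to the integral of that density from $0$ to $eU$. In particular, $I(U)\le C\,G(0,1/eU)$. Equation (6) and $e^{-x}\le1/x$ imply

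$$
\sum_n|w_n|\,e^{-q|u_n|\tau}\le\frac1{q\tau v_0}. \tag{29}
$$

Suppose that $v_0\ge v_{\min}>0$ at all $q$. We keep only $q>1/(v_{\min}\tau)$ in Eq. (8) and use $F_q\ge1$. This gives $G(0,\tau)\le C\tau^{-m}$, and so $I(U)\le CU^m$. A negative correction to the exponent can therefore exist only at intermediate energies.

For the piezoelectric crystal the asymptotic form can be found exactly. Put $q_\tau=1/(A_r\tau\ln\tau)$ and $q=\xi q_\tau$. Up to a constant, $-m^{-1}\ln G(0,\tau)$ equals

$$
\int_{q_\tau}^\infty\frac{dq}q\,e^{-q}F_q+\int_0^\infty\frac{d\xi}\xi\,e^{-q}\sum_n|w_n|\Big[\theta(1-\xi)-e^{-q|u_n|\tau}\Big]. \tag{30}
$$

By Eq. (26), the first term is $\ln\tau+r\ln\ln\tau+{\rm const}+o(1)$. It remains to show that the second term converges.

Take $y=v_0$ in Eq. (7). Since $V(v_0)/v_0\to1$ as $q\to0$, we have

$$
\sum_n|w_n|\,\frac{2|u_n|v_0}{u_n^2+v_0^2}\to1,\qquad\sum_n|w_n|\to1 .
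$$

The fraction is less than one except at $|u_n|=v_0$, so the weights concentrate at $|u_n|/v_0=1$. Also, $q\tau v_0\to\xi$ at fixed $\xi$. The sum in Eq. (30) therefore tends to $\theta(1-\xi)-e^{-\xi}$.

For $\xi<1$, Eqs. (6) and (23) bound this sum by $q\tau v\le C\xi(1+|\ln\xi|)$. For $\xi>1$, Eq. (29) and $v_0\ge C\max\{1,\ell\}$ bound its magnitude by $C(1+\ln\xi)/\xi$. By dominated convergence the second term tends to a constant, and

$$
G(0,\tau)\simeq C\,\tau^{-m}(\ln\tau)^{-mr}. \tag{31}
$$

Karamata's Tauberian theorem [13] states that if the Laplace transform of a positive measure is asymptotic to $\tau^{-m}\Lambda(\tau)$, with $\Lambda$ slowly varying, then its mass below $\varepsilon$ is asymptotic to $\varepsilon^m\Lambda(1/\varepsilon)/m!$ as $\varepsilon\to0$. Applied to Eq. (31), this proves Eq. (2). For $r=1$ the logarithm is due to the Coulomb interaction alone, whose effects were studied in Ref. [14]. The phonons multiply its exponent by $r$, and there is no crossover to a linear characteristic.

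In conclusion, we have bounded the effect of arbitrary harmonic phonons on a single-branch QH edge and determined when they destroy the Fermi liquid. For 1D phonons the exponents follow from the mode velocities, and they remain bounded up to the instability. In a piezoelectric crystal the power law keeps its topological exponent and is multiplied by a logarithm whose power is a material constant. These statements are exact within the quadratic edge theory (3), which omits disorder and band curvature. Equation (2) further assumes an unscreened crystal without surfaces. In GaAs the resulting correction is very small, so strongly piezoelectric hosts would be needed to observe it.

---

[1] X.-G. Wen, Phys. Rev. B **41**, 12838 (1990); **44**, 5708 (1991).

[2] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[3] A. M. Chang, Rev. Mod. Phys. **75**, 1449 (2003).

[4] O. Heinonen and S. Eggert, Phys. Rev. Lett. **77**, 358 (1996).

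[5] D. Loss and T. Martin, Phys. Rev. B **50**, 12160 (1994).

[6] B. Rosenow and B. I. Halperin, Phys. Rev. Lett. **88**, 096404 (2002).

[7] E. G. Idrisov, Phys. Rev. B **100**, 155422 (2019).

[8] S. Khlebnikov, "Piezoelectric coupling, phonons, and tunneling into a quantum Hall edge," arXiv:cond-mat/0512320.

[9] J. H. P. Colpa, Physica A **93**, 327 (1978).

[10] *NIST Digital Library of Mathematical Functions*, Sec. 19.9(i).

[11] R. M. Foster, Bell Syst. Tech. J. **3**, 259 (1924).

[12] B. A. Auld, *Acoustic Fields and Waves in Solids*, Vol. I (Wiley, New York, 1973).

[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Sec. XIII.5.

[14] U. Zülicke and A. H. MacDonald, arXiv:cond-mat/9607075; L. S. Levitov, A. V. Shytov, and B. I. Halperin, Phys. Rev. B **64**, 075322 (2001).
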